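# A Direct Correctness Proof for the Local Computation of Differential Bisimulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary correctness proof for the local algorithm of Bacci, Bacci, Larsen, Tribastone, Tschaikowski and Vandin (LICS 2021), including the coupling characterization of differential equivalence on which it rests. The proof is simpler than the original because: (a) one explicit coupling, used once for exponents and once for coefficients, replaces linear-programming duality; (b) one loop invariant replaces the comparison of a run with Kleene iterates; and (c) the forward case needs no imported lumping theorems. It covers arbitrary polynomial systems, queries and constraints, and every choice the algorithm can make.

## I. Introduction

Models based on ordinary differential equations (ODEs) often contain variables that need not be told apart. *Backward differential equivalence* (BDE) identifies variables that stay equal if they start equal. *Forward differential equivalence* (FDE) groups variables whose sums obey a closed system [2]. For polynomial ODEs, both can be computed by refining a partition of all the variables [3].

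Bacci et al. [1] showed how to compute such relations locally. Their algorithm starts from some query pairs, avoids a set of forbidden pairs, and adds the pairs suggested by *couplings* between right-hand sides. Their main theorem [1, Thm. 7] says that it answers each query according to a certain greatest fixed point. Without constraints, this fixed point is the greatest BDE [1, Thm. 3].

In this paper we prove both statements from the definitions, and combine them in Theorem 4. Two observations suffice. First, two polynomials can be coupled within an equivalence exactly when they become identical after each variable is replaced by its class. Second, a pair in the greatest fixed point has couplings that stay inside that fixed point, so no such pair can be the first one rejected. The table shows what these observations replace.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Couplings characterize equality | Two strong-duality arguments, one in logarithmic coordinates; then substitution and transitivity of liftings | One product formula, applied twice |
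| No valid query is lost | An auxiliary inclusion for monomials, an induction against the iterates of the operator, and Kleene's theorem | One invariant |
| FDE reduces to BDE | Invariant subspaces, using results of [2] and [12] | One directional derivative |

The Strassen-type theorems of [1], and the correctness of its forward and up-to algorithms, follow as corollaries. We also prove polynomial running time. The exact exponent stated separately in [1, Thm. 8] is recovered only under the cost assumptions of its original proof (Remark 1).

*Further Related Work.* We know of no other proof of the results of [1], but our ingredients have precedents. For probability distributions, Lemma 1 goes back to Jonsson and Larsen [4], and its product formula is written out by Deng and Du [5, Sec. 2]. Gumm and Schröder study the corresponding property of monoids [6]. Comparing coefficients modulo a partition is the usual test for BDE [3], [7]. It also occurs in the proof of [1, Cor. 1], after the duality arguments. Our contribution here is that substitution is a twofold instance of Lemma 1, which makes those arguments unnecessary.

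The invariant is of the kind standard for local fixed-point algorithms, such as that of Liu and Smolka [8]; see [9], [10] for general frameworks. Our arguments for termination and for the last round are condensed from [1]. The Jacobian criterion for lumping is due to Li and Rabitz [11], and its coefficientwise form to Ovchinnikov et al. [12]. None of these results is assumed below.

*Synopsis.* Section II sets up the notation. Section III relates couplings to substitution, and Section IV derives the fixed-point characterizations. Section V states the main theorem and its variants. The Appendix contains the proofs.

## II. Preliminaries

*Notation.* Throughout, $X$ is a finite set of variables. A *linear combination* over a set $S$ is a finitely supported map $g\colon S\to\mathbb R$, with positive and negative parts $g^+$ and $g^-$. A *monomial* is identified with its exponent map $m\colon X\to\mathbb N$. A *polynomial* $p$ is a linear combination of monomials, and $p(v)$ is its value at $v\in\mathbb R^X$.

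The equivalence closure of $R\subseteq X\times X$ is $e(R)$. A vector $v$ *respects* $R$ if $v_x=v_y$ for all $(x,y)\in R$. In that case it also respects $e(R)$.

We use two textbook facts. Real polynomials that agree everywhere have the same coefficients. The greatest fixed point $\mathrm{gfp}(b)$ of a monotone operator $b$ on relations is the greatest $R$ with $R\subseteq b(R)$ (Knaster–Tarski).

*Differential equivalences.* We fix a polynomial vector field $f=(f_x)_{x\in X}$. The next two notions come from [2].

**Definition 1 (BDE).** An equivalence $E$ on $X$ is a BDE if $f(v)$ respects $E$ whenever $v$ does.

**Definition 2 (FDE).** An equivalence $E$ on $X$ is an FDE if the following holds for every class $H$, all distinct $x,y$ related by $E$, all $v\in\mathbb R^X$ and all $\lambda\in\mathbb R$. The value of $f_H=\sum_{z\in H}f_z$ at $v$ is unchanged when $(v_x,v_y)$ is replaced by
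$$\big(\lambda(v_x+v_y),\ (1-\lambda)(v_x+v_y)\big).$$

**Example 1.** Our running example is
$$f_x=xz-y,\qquad f_y=yz-x,\qquad f_z=z .$$
The equivalence $E$ with classes $H=\{x,y\}$ and $K=\{z\}$ is a BDE.

## III. Coupling Method via Substitution

Let $a,b$ be nonnegative linear combinations over $S$. We write $\Gamma(a,b)$ for the set of maps $\omega\colon S\times S\to\mathbb R_{\ge0}$ with row sums $a$ and column sums $b$:
$$\sum_{s'}\omega(s,s')=a(s),\qquad \sum_{s}\omega(s,s')=b(s').$$
Any such map has $\mathrm{supp}(\omega)\subseteq\mathrm{supp}(a)\times\mathrm{supp}(b)$.

**Definition 3 (Couplings and liftings [1]).** The couplings of monomials $m,n$, and those of linear combinations $g,h$, are
$$\Gamma_{\mathbf M}(m,n)=\Gamma(m,n),\qquad \Gamma_{\mathbf L}(g,h)=\Gamma(g^++h^-,\ h^++g^-).$$
For a relation $R$, the lifting $\mathbf M[R]$ (resp. $\mathbf L[R]$) consists of the pairs of monomials (resp. linear combinations) having a coupling supported in $R$. The lifting to polynomials is $\mathbf P[R]=\mathbf L[\mathbf M[R]]$.

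All three liftings are monotone in $R$. For a map $\pi\colon S\to T$ and a linear combination $a$ over $S$, put
$$\ker\pi=\{(s,s')\mid\pi(s)=\pi(s')\},\qquad (\pi_*a)(t)=\sum_{\pi(s)=t}a(s).$$

**Lemma 1.** *For nonnegative $a,b$, some $\omega\in\Gamma(a,b)$ is supported in $\ker\pi$ if and only if $\pi_*a=\pi_*b$.*

Now let $E$ be an equivalence with quotient map $\pi\colon X\to X/E$. Let $p^E$ be the polynomial over $X/E$ obtained from $p$ by replacing each variable with its class. To compute it, we first add the exponents of merged variables, and then add the coefficients of merged monomials. Both steps have the form treated in Lemma 1:
$$\mu(m)=\pi_*m,\qquad p^E=\mu_*p. \tag{1}$$

**Theorem 1.** *For an equivalence $E$ and polynomials $p,q$, these conditions are equivalent:*

- *(a) $(p,q)\in\mathbf P[E]$;*
- *(b) $p^E=q^E$;*
- *(c) $p(v)=q(v)$ for every $v$ that respects $E$.*

**Example 2.** In Example 1 we have $f_x^E=f_y^E=HK-H$. A coupling of $(f_x,f_y)$ has row sums $xz+x$ and column sums $yz+y$. The one supported in $\mathbf M[E]$ is given by $\omega(xz,yz)=\omega(x,y)=1$.

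The next corollary recovers [1, Thms. 1 and 2, Cor. 1]. It is not needed for the main theorem. Call $v$ *increasing along* $R$ if $v_x\le v_y$ for all $(x,y)\in R$.

**Corollary 1.** *Every relation $R\subseteq X\times X$ has these properties.*

- *(i) Expressions related by $\mathbf L[R]$, $\mathbf M[R]$ or $\mathbf P[R]$ agree at every $v$ that respects $R$.*
- *(ii) If $(g,h)\in\mathbf L[R]$, then $g(v)\le h(v)$ for every $v\in\mathbb R^X$ increasing along $R$.*
- *(iii) If $(m,n)\in\mathbf M[R]$, then $m(v)\le n(v)$ for every $v\in\mathbb R_{>0}^X$ increasing along $R$.*

*When $R$ is an equivalence, each implication can be reversed.*

## IV. From Substitution to Differential Equivalences

The operators and bisimulations of this section are those of [1].

### A. Backward Bisimulation

A *backward differential bisimulation* (BDB) is a relation $R$ with $R\subseteq\mathcal B(R)$, where $\mathcal B=\mathcal B^f$ is the monotone operator
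$$\mathcal B(R)=\{(x,y)\mid (f_x,f_y)\in\mathbf P[R]\}.$$
For an equivalence $E$, Theorem 1 gives
$$\mathcal B(E)=\{(x,y)\mid f_x^E=f_y^E\}, \tag{2}$$
which is again an equivalence. This yields [1, Thm. 3].

**Theorem 2.** *(i) The equivalence closure of a BDB is a BDE. (ii) Every BDE is a BDB. (iii) The greatest BDE exists and equals $\mathrm{gfp}(\mathcal B)$.*

### B. Forward Bisimulation

Expand the Jacobian of $f$ over distinct monomials $m_1,\dots,m_\kappa$, with real matrices $J_i$ as coefficients:
$$\partial_xf_z=\sum_{i=1}^{\kappa} J_i(z,x)\,m_i .$$
The transpose $J_i^T$ is a linear vector field with components $(J_i^T)_x=\sum_zJ_i(z,x)\,z$. A *forward differential bisimulation* (FDB) is a relation $R$ with $R\subseteq\mathcal F(R)$, where $\mathcal F(R)=\bigcap_i\mathcal B^{J_i^T}(R)$. The next result covers [1, Thms. 4 and 5].

**Theorem 3.** *An equivalence is an FDE of $f$ exactly when it is a BDE of every $J_i^T$. Consequently, Theorem 2 holds with FDB, FDE and $\mathcal F$ in place of BDB, BDE and $\mathcal B$.*

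### C. Constraints

Given $C\subseteq X\times X$, a BDB is *$C$-constrained* if it is disjoint from $C$. Put
$$\mathcal B_C(R)=\mathcal B(R\setminus C)\setminus C .$$
This set is always disjoint from $C$, and it equals $\mathcal B(R)\setminus C$ when $R\cap C=\emptyset$. So $R\subseteq\mathcal B_C(R)$ holds exactly for the $C$-constrained BDBs, and $\mathrm{gfp}(\mathcal B_C)$ is the greatest of them.

## V. Local Algorithm

We restate Algorithm 1 of [1], writing its outer loop as a repeat loop. The sets $R,\hat R$ hold pairs of variables, and $Q,\hat Q$ hold pairs of monomials. A *round* is one execution of lines 3–10.

```
FindBDB(f, Query, C)
 1  R := Query \ C;  R̂ := C;  Q := ∅;  Q̂ := ∅
 2  repeat
 3     for each (x,y) ∈ R
 4        if some ω ∈ Γ_L(f_x, f_y) has supp(ω) ∩ Q̂ = ∅
 5           then Q := Q ∪ supp(ω)
 6           else move (x,y) from R to R̂
 7     for each (m,n) ∈ Q
 8        if some ρ ∈ Γ_M(m, n) has supp(ρ) ∩ R̂ = ∅
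 9           then R := R ∪ supp(ρ)
10           else move (m,n) from Q to Q̂
11  until the round has left (R, R̂, Q, Q̂) unchanged
12  return R
```

Let $\mathbf M_f$ be the set of monomials occurring in $f$. Termination and items (i) and (ii) below make up [1, Thm. 7].

**Theorem 4 (Main theorem).** *For all $\mathit{Query},C\subseteq X\times X$, every run of FindBDB stops within $2(|X|^2+|\mathbf M_f|^2)+1$ rounds. Its output $R$ satisfies:*

- *(i) $R$ is a BDB disjoint from $C$;*
- *(ii) $R\cap\mathit{Query}=\mathrm{gfp}(\mathcal B_C)\cap\mathit{Query}$;*
- *(iii) $e(R)$ is a BDE, and if $C=\emptyset$, a query pair lies in $R$ exactly when some BDE contains it.*

The invariant behind (ii) is that $G=\mathrm{gfp}(\mathcal B_C)$ satisfies
$$G\cap\hat R=\emptyset\quad\text{and}\quad\mathbf M[G]\cap\hat Q=\emptyset \tag{3}$$
at every moment of the run. Each half prevents the other from failing.

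**Example 3.** Run the algorithm on Example 1 with query $(x,y)$ and $C=\emptyset$. The first round may choose $\omega(xz,y)=\omega(x,yz)=1$. Both monomial pairs have unequal degrees, so they move to $\hat Q$. The coupling of Example 2 remains available, as (3) guarantees, and the second round picks it. If line 8 always matches $x$ with $y$ and $z$ with $z$, the output is $\{(x,y),(z,z)\}$.

For the running time, let $N=\max(|X|,|\mathbf M_f|)$. Let $k\ge1$ bound the number of monomials in each $f_x$, and let $\ell\ge 1$ bound the number of distinct variables in each of these monomials. Let $\tau(r)$ be the cost of a test in line 4 or 8 with at most $r$ nonzero row sums and $r$ nonzero column sums.

**Proposition 1.** *FindBDB can be run in $O\big(N^4(k^2+\ell^2+\tau(2k)+\tau(\ell))\big)$ operations. In particular, $O(N^4(k^3+\ell^3))$ operations suffice.*

**Remark 1.** The bound in [1, Thm. 8] is $O(|\mathbf M_f|^4(k^2+\ell^2))$. Its proof takes $|X|\le|\mathbf M_f|$ and $\tau(r)=O(r\log r)$, and under these assumptions Proposition 1 gives the same bound. We cannot justify the second assumption, since a test involves up to $r^2$ pairs, so we do not claim that bound unconditionally. Correctness is unaffected.

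The forward algorithm FindFDB [1, Alg. 2] starts from $R=\mathit{Query}$ and $\hat R=\emptyset$. For each $(x,y)\in R$, it looks for couplings $\omega_i\in\Gamma_{\mathbf L}((J_i^T)_x,(J_i^T)_y)$, one for every $i$, whose supports avoid $\hat R$. If they all exist, it adds their supports to $R$. Otherwise it moves $(x,y)$ to $\hat R$. It stops after a round without change.

**Corollary 2** ([1, Thm. 9])**.** *FindFDB terminates with an FDB $R$ such that $R\cap\mathit{Query}=\mathrm{gfp}(\mathcal F)\cap\mathit{Query}$.*

### A. Up-to Techniques

Let $u$ be a monotone operator on relations. Assume that it is *extensive*, meaning $R\subseteq u(R)$ for all $R$, and *sound*, meaning $\mathrm{gfp}(\mathcal B_C\circ u)\subseteq\mathrm{gfp}(\mathcal B_C)$. The up-to variant of FindBDB replaces lines 5 and 9, respectively, by
$$Q:=Q\cup\big(\mathrm{supp}(\omega)\setminus\mathbf M[u(R)\setminus C]\big),\qquad R:=R\cup\big(\mathrm{supp}(\rho)\setminus u(R)\big).$$

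**Corollary 3** ([1, Thm. 11])**.** *This variant terminates. Its output satisfies $R\subseteq\mathcal B_C(u(R))$ and $R\cap\mathit{Query}=\mathrm{gfp}(\mathcal B_C)\cap\mathit{Query}$.*

## VI. Conclusions and Future Work

The correctness of the local algorithms of [1] rests on a product formula and a loop invariant. Optimization is needed only to execute the coupling tests efficiently. We leave the best possible total cost of these tests to future work.

## Appendix: Proofs

The main theorem needs only the proofs of Lemma 1 and Theorems 1, 2 and 4.

**Proof of Lemma 1.** If $\omega\in\Gamma(a,b)$ is supported in $\ker\pi$, then $(\pi_*a)(t)$ and $(\pi_*b)(t)$ both equal the sum of $\omega$ over $\pi^{-1}(t)\times\pi^{-1}(t)$.

Conversely, let $c=\pi_*a=\pi_*b$. Put
$$\omega(s,s')=\frac{a(s)\,b(s')}{c(t)}\quad\text{if }\pi(s)=\pi(s')=t\text{ and }c(t)>0,$$
and $\omega(s,s')=0$ otherwise. Consider row $s$, with $t=\pi(s)$. If $c(t)>0$, it sums to $a(s)\,(\pi_*b)(t)/c(t)=a(s)$. If $c(t)=0$, it sums to $0$, and $a(s)=0$ by nonnegativity. Columns are symmetric. ∎

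**Proof of Theorem 1.** Take $\pi$ and $\mu$ as in (1). Since $E=\ker\pi$, Lemma 1 gives $\mathbf M[E]=\ker\mu$. By Lemma 1 applied to $\mu$, condition (a) is therefore equivalent to
$$\mu_*(p^++q^-)=\mu_*(q^++p^-).$$
As $\mu_*$ is linear, this says $\mu_*p=\mu_*q$, which is (b).

The vectors respecting $E$ are those of the form $w\circ\pi$ with $w\in\mathbb R^{X/E}$, and $p(w\circ\pi)=p^E(w)$. So (c) says that $p^E$ and $q^E$ agree everywhere, which is again (b). ∎

**Proof of Corollary 1.** Two unit point masses have exactly one coupling. Hence $\mathbf P[R]$ restricts to $\mathbf L[R]$ on linear combinations of variables, and to $\mathbf M[R]$ on monomials. Item (i) then follows from $\mathbf P[R]\subseteq\mathbf P[e(R)]$ and Theorem 1, which also gives its converse for equivalences.

Items (ii) and (iii) follow from these identities for couplings $\omega$ and $\rho$:
$$h(v)-g(v)=\sum_{x,y}\omega(x,y)(v_y-v_x),\qquad \frac{n(v)}{m(v)}=\prod_{x,y}\Big(\frac{v_y}{v_x}\Big)^{\rho(x,y)}.$$

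For their converses, let $H$ be a class of the equivalence $R$. Taking $v=\pm1$ on $H$ and $0$ elsewhere shows that $g$ and $h$ have the same coefficient sum on $H$. Taking $v=2^{\pm1}$ on $H$ and $1$ elsewhere shows that $m$ and $n$ have the same exponent sum on $H$. Thus $g^R=h^R$ and $m^R=n^R$, respectively, and Theorem 1 applies. ∎

**Proof of Theorem 2.** By (a)⇔(c) in Theorem 1, an equivalence is a BDE exactly when it is a BDB. This gives (ii).

If $R$ is a BDB, then $R\subseteq\mathcal B(R)\subseteq\mathcal B(e(R))$. The last relation is an equivalence by (2), so it contains $e(R)$. Thus $e(R)$ is a BDB, hence a BDE, which is (i).

In particular, the greatest BDB contains its own equivalence closure, so it is a BDE. By (ii) it contains every BDE, which is (iii). ∎

**Proof of Theorem 3.** Fix an equivalence $E$, a class $H$, and distinct related variables $x,y$. As $\lambda$ varies, the modified vector of Definition 2 stays on the line through $v$ with direction $\mathbf 1_x-\mathbf 1_y$. It covers that line when $v_x+v_y\ne0$. So the condition of Definition 2 holds if $\partial_xf_H=\partial_yf_H$. Conversely, it forces this identity wherever $v_x+v_y\neq0$, and hence everywhere by continuity.

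The coefficient of $m_i$ in $\partial_xf_H$ is $\sum_{z\in H}J_i(z,x)$. This is also the coefficient of $H$ in $((J_i^T)_x)^E$. Therefore $E$ is an FDE exactly when
$$((J_i^T)_x)^E=((J_i^T)_y)^E\quad\text{for all $i$ and all }(x,y)\in E.$$
By Theorem 1, this says that $E$ is a BDE of every $J_i^T$.

An FDB is a common BDB of the $J_i^T$, so items (i) and (ii) of Theorem 2 carry over. By these, the greatest FDB contains its own equivalence closure and every FDE, so it is the greatest FDE. ∎

**Proof of Theorem 4.** We keep variable pairs and monomial pairs apart. Call a pair *active* if it is in $R$ or $Q$, *rejected* if it is in $\hat R$ or $\hat Q$, and *unseen* otherwise.

Lines 5 and 9 never add a rejected pair. So each pair has exactly one status, which can change only from unseen to active or from active to rejected. Only pairs in $X\times X$ and $\mathbf M_f\times\mathbf M_f$ are involved, and every round but the last changes some status. This gives the bound on rounds. As no change can be undone, all four sets are constant throughout the last round.

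(i) In the last round every test succeeds and adds nothing new. Lines 8–9 thus give $Q\subseteq\mathbf M[R]$. Lines 4–5 give $(f_x,f_y)\in\mathbf L[Q]\subseteq\mathbf P[R]$ for every $(x,y)\in R$. The pairs of $C$ are rejected from the start, so $R\cap C=\emptyset$.

(ii) Let $G=\mathrm{gfp}(\mathcal B_C)$, the greatest $C$-constrained BDB. Then (3) holds initially. Suppose it holds before a test.

- If the tested pair is $(x,y)\in G$, some coupling of $(f_x,f_y)$ is supported in $\mathbf M[G]$, because $G$ is a BDB. It avoids $\hat Q$, so the test succeeds.
- If the tested pair is $(m,n)\in\mathbf M[G]$, some coupling of $(m,n)$ is supported in $G$. It avoids $\hat R$, so the test succeeds.

Hence (3) is preserved. Every pair in $\mathit{Query}\cap G$ is active at the start and never rejected, so it is in the output. Conversely, $R\subseteq G$ by (i).

(iii) Combine (i) and (ii) with Theorem 2, noting that $\mathcal B_\emptyset=\mathcal B$. ∎

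**Proof of Proposition 1.** There are $O(N^2)$ rounds, each with at most $2N^2$ tests. Store the four sets as Boolean matrices. Then preparing a test and recording its outcome costs $O(k^2+\ell^2)$, and solving it costs at most $\tau(2k)$ or $\tau(\ell)$.

As in [13], a test is a flow problem. Join a source to each row $s$ with capacity $a(s)$, and each column $s'$ to a sink with capacity $b(s')$. Add an unbounded arc from $s$ to $s'$ unless that pair is rejected. The admissible couplings are exactly the flows saturating all source and sink arcs. A maximum flow on $O(r)$ nodes can be found in $O(r^3)$ arithmetic operations [14], so $\tau(r)=O(r^3)$. ∎

**Proof of Corollary 2.** Each variable pair again changes status at most twice, irreversibly. So the algorithm stops, and nothing changes during its last round. The couplings chosen in that round are supported in $R$, whence $R\subseteq\mathcal F(R)$ and $R\subseteq G:=\mathrm{gfp}(\mathcal F)$.

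A pair in $G$ has, for every $i$, a coupling supported in $G$. It therefore passes its test as long as $G\cap\hat R=\emptyset$. This condition holds initially, so it holds always, and $\mathit{Query}\cap G\subseteq R$. ∎

**Proof of Corollary 3.** The arguments for termination and for (3) do not depend on how much of a support is added. So the variant stops, $R\cap C=\emptyset$, and $\mathit{Query}\cap\mathrm{gfp}(\mathcal B_C)\subseteq R$.

Put $R'=u(R)\setminus C$ and consider the last round, in which every test succeeds and nothing is added. Each $\mathrm{supp}(\rho)$ lies in $R\cup u(R)=u(R)$ and avoids $\hat R\supseteq C$, so $Q\subseteq\mathbf M[R']$. Each $\mathrm{supp}(\omega)$ then lies in $Q\cup\mathbf M[R']=\mathbf M[R']$. Therefore
$$R\subseteq\mathcal B(R')\setminus C=\mathcal B_C(u(R)),$$
and the soundness of $u$ gives $R\subseteq\mathrm{gfp}(\mathcal B_C)$. ∎
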